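\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\dkol}{d_{\mathrm{Kol}}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

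\title{Mixed-moment and non-uniform Berry--Esseen estimates\\ for dependency graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For centered random variables $X_k$ with a dependency graph whose sum has variance one, we prove that the Kolmogorov distance from the sum to the normal law is at most an absolute constant times the sum of $\E|X_iX_jX_k|$ over all walks $i\sim j\sim k$. The maximal degree does not appear, and the bound extends to random vectors and convex sets. We also prove a non-uniform bound, in terms of the maximal degree, which needs only second moments. Up to the constant, it contains the recent theorem of Janisch that settled the conjecture of Janisch and Leh\'ericy. An example shows that the two improvements cannot be combined: the mixed-moment bound fails with the classical weight $(1+|x|)^{-3}$.
\end{abstract}

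\tableofcontents

\section{Introduction}

Let $(Y_k)_{k\in V}$ be square-integrable real random variables, indexed by a set of $N<\infty$ elements. Suppose that $S=\sum_kY_k$ has variance $v^2=\V[S]>0$, and put
\[
X_k=\frac{Y_k-\E[Y_k]}{v},\qquad W=\sum_{k\in V}X_k .
\]
Let $Z$ be standard normal, with distribution function $\Phi$ and tail $\bar\Phi=1-\Phi$. We are interested in the error $\P(W\le x)-\Phi(x)$ and in the \emph{Kolmogorov distance}
\[
\dkol(W,Z)=\sup_{x\in\R}|\P(W\le x)-\Phi(x)| .
\]
The notation $a\lesssim b$ stands for $a\le Cb$ with an absolute constant $C$.

For independent summands, the Berry--Esseen inequality reads $\dkol(W,Z)\lesssim\sum_k\E|X_k|^3$. A refinement going back to Bikelis \cite{Bik66}, see also \cite{CS01}, uses only two moments and improves as $|x|$ grows:
\begin{equation}\label{eq:bikelis}
|\P(W\le x)-\Phi(x)|\lesssim\sum_{k\in V}\E\,\ell\Big(\frac{|X_k|}{1+|x|}\Big),\qquad \ell(t)=\min(t^2,t^3).
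\end{equation}
We extend both inequalities to dependent summands.

\paragraph{Dependency graph.}
A simple graph on $V$ is a \emph{dependency graph} of $(Y_k)_{k\in V}$ if any two disjoint sets of vertices that are not joined by an edge index independent subfamilies. We fix such a graph. We write $i\sim j$ if $i$ and $j$ are adjacent \emph{or equal}, and $A_j=\{i:i\sim j\}$. The maximal degree is $D$, and $q=D+1$.

\begin{definition}
The \emph{mixed third moment} of the family and its \emph{truncated moment at scale $s>0$} are
\[
\gamma=\sum_{j\in V}\ \sum_{i,k\in A_j}\E|X_iX_jX_k|,\qquad\qquad
\beta(s)=\frac1q\sum_{k\in V}\E\,\ell\Big(\frac{q|X_k|}{s}\Big).
\]
\end{definition}

Let $\mathcal A_\delta=\sum_k\E|Y_k-\E[Y_k]|^\delta$ for $\delta\in(2,3]$. Janisch and Leh\'ericy \cite{JL} bounded $\dkol(W,Z)$ by a constant times $(q^{\delta-1}v^{-\delta}\mathcal A_\delta)^{1/(\delta+1)}$ and conjectured that the exponent $1/(\delta+1)$ can be removed. The case $\delta=3$ had been conjectured by Rai\v c \cite{Rai03}. Since $\ell(t)\le t^\delta$, the conjecture follows from a theorem of November 2026.

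\begin{theorem}[Janisch {\cite[Theorem 1]{Jan26}}]\label{thm:janisch}
We have $\dkol(W,Z)\le 250\,000\,\beta(1)$.
\end{theorem}

This bound treats every vertex as if it had degree $D$, and neighbouring summands as if they were always large together. It can therefore be void for irregular graphs and for sums of rare events. It also does not decay in $x$. We remove each of these limitations.

The results are stated in Section \ref{sec:main} and compared with earlier work in Section \ref{sec:comparison}. Section \ref{sec:optimality} rules out two natural strengthenings, and Section \ref{sec:applications} gives applications. The proofs are in Section \ref{sec:proofs}, which opens with a summary of the method.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:mixed}
Assume that every $Y_k$ is in $L^3$. Then
\[
\dkol(W,Z)\lesssim\gamma=\sum_{j\in V}\E\bigg[|X_j|\Big(\sum_{k\in A_j}|X_k|\Big)^2\bigg].
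\]
\end{theorem}

\begin{remark}
A vertex occupies a given position in at most $q^2$ walks $i\sim j\sim k$. The inequality of arithmetic and geometric means thus gives
\begin{equation}\label{eq:gamma-q}
\gamma\le q^2\sum_{k\in V}\E|X_k|^3 .
\end{equation}
So Theorem \ref{thm:mixed} contains the case $\delta=3$ of the conjecture. In Section \ref{sec:subgraphs} we meet a standard example in which $\gamma\to0$ while $\beta(1)\to\infty$.
\end{remark}

\begin{theorem}\label{thm:nonuniform}
Assume only that every $Y_k$ is in $L^2$. Then for every $x\in\R$,
\[
|\P(W\le x)-\Phi(x)|\lesssim\beta(1+|x|).
\]
In particular, for every $\delta\in(2,3]$,
\begin{equation}\label{eq:nonuniform-delta}
|\P(W\le x)-\Phi(x)|\lesssim\frac{1}{(1+|x|)^{\delta}}\cdot\frac{(D+1)^{\delta-1}\mathcal A_\delta}{v^\delta}.
\end{equation}
\end{theorem}

\begin{remark}
We have $\beta(1+|x|)\le(1+|x|)^{-2}\beta(1)$. Theorem \ref{thm:nonuniform} therefore contains Theorem \ref{thm:janisch}, except for the value of the constant, which we do not track. For $D=0$ it is \eqref{eq:bikelis}.
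\end{remark}

Theorem \ref{thm:mixed} also holds in higher dimension.

\begin{theorem}\label{thm:vector}
Let $(X_k)_{k\in V}$ be centered random vectors in $\R^d$ with finite third moments and a dependency graph. Assume that $W=\sum_kX_k$ has identity covariance, and let $Z$ be standard normal in $\R^d$. Then
\[
\sup_{K\text{ Borel, convex}}|\P(W\in K)-\P(Z\in K)|\le C_d\sum_{j\in V}\sum_{i,k\in A_j}\E\big[|X_i||X_j||X_k|\big],
\]
where $|\cdot|$ is the Euclidean norm and $C_d$ depends only on $d$.
\end{theorem}

\section{Comparison to the state-of-the-art}\label{sec:comparison}

\paragraph{Bounds using the maximal degree.}
Theorem \ref{thm:janisch}, proved by Stein's method and induction on $N$, is the closest earlier result. It was preceded by the bounds of Chen and Shao \cite[Theorem 2.7]{CS04}, of \cite{JL}, and of Cai, Shao and Zhang \cite[Theorem 3.1]{CSZ26}, the last under fourth moments. Chen and Shao also give a non-uniform bound. There the degree enters with an exponent of at least $5(\delta-1)$, against $\delta-1$ in \eqref{eq:nonuniform-delta}. Our proofs use neither Theorem \ref{thm:janisch} nor induction.

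\paragraph{Bounds using mixed moments.}
Such bounds are classical for the Wasserstein distance $W_1$. Put $T_j=\sum_{k\in A_j}|X_k|$. After expanding the sums inside absolute values, the theorem of Barbour, Karo\'nski and Ruci\'nski \cite[Theorem 1]{BKR89} gives
\begin{equation}\label{eq:bkr}
W_1(W,Z)\lesssim\gamma+\sum_{j\in V}\E\big[|X_j|T_j\big]\,\E[T_j].
\end{equation}
Theorem \ref{thm:mixed} shows that the same bound holds for the Kolmogorov distance, and that the second term is not needed there. Earlier Kolmogorov bounds of this type require bounded components \cite{Rai03}, or contain an additional term built from variances of cubic sums, hence from moments of order six \cite{ER23}. Those results apply to the wider class of decomposable random variables.

\paragraph{Random vectors.}
Fang \cite{Fan16} obtains the optimal rate on convex sets for bounded decomposable vectors, with a factor $d^{1/4}$. Unbounded locally dependent vectors are treated in \cite[Chapter 3]{Fan12}. We know of no earlier bound on convex sets by $\gamma$, or by the right-hand side of \eqref{eq:gamma-q}. We make no attempt to optimize $C_d$. For independent vectors, a bound free of $d$ is given in the recent preprint \cite{Lin26}.

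\section{Optimality}\label{sec:optimality}

Take disjoint cliques of size $q$, with equal summands inside each clique, as in \cite[Section 4]{JL}. Theorems \ref{thm:mixed} and \ref{thm:nonuniform} then become the Berry--Esseen inequality and \eqref{eq:bikelis} for the independent clique sums. Their order therefore cannot be improved in general.

Two strengthenings of Theorem \ref{thm:mixed} suggest themselves, and both are false. The first is to allow cancellation inside each neighbourhood. In this section $s_1,\dots,s_n$ are independent uniform signs and $Z_n=n^{-1/2}\sum_is_i$.

\begin{proposition}
The inequality $\dkol(W,Z)\lesssim\sum_j\E\big[|X_j|(\sum_{k\in A_j}X_k)^2\big]$ is false.
\end{proposition}

\begin{proof}
Let $Y_i=s_i/\sqrt n$ for $1\le i\le n$, and $Y_0=-Z_n\ind{|Z_n|\le n^{-1/3}}$. These variables are centered, the star with centre $0$ is a dependency graph, and $v\to1$. The classical Berry--Esseen inequality shows that $\P(S=0)=\P(|Z_n|\le n^{-1/3})$ is of order $n^{-1/3}$. Hence $\dkol(W,Z)\gtrsim n^{-1/3}$ for large $n$. On the other hand, $Y_0S=0$ and $\E[Y_0^2]\lesssim1/n$, so the proposed bound is $O(n^{-1/2})$.
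\end{proof}

The second is the bound $\gamma(1+|x|)^{-3}$, which would unite Theorem \ref{thm:mixed} and the case $\delta=3$ of \eqref{eq:nonuniform-delta}.

\begin{proposition}\label{prop:counter}
For every $x\ge3$ there is a finite family of bounded random variables with a dependency graph such that
\[
|\P(W\le x)-\Phi(x)|\ge\frac{\gamma}{6x^2}.
\]
\end{proposition}

\begin{proof}
Fix $x\ge3$ and $\kappa>0$, and let $m=\lfloor x\sqrt n\rfloor$. The vertices are the integers $1\le i\le n$ and the $m$-element sets $K\subset\{1,\dots,n\}$. Put
\[
Y_i=\frac{s_i}{\sqrt n},\qquad Y_K=\kappa\binom nm^{-1}\Big(\prod_{i\in K}(1+s_i)-1\Big).
\]
Join any two sets, and join $i$ to $K$ if $i\in K$. This is a dependency graph. All variables are centered, and $S=Z_n+\kappa(Q_n-1)$ with
\[
Q_n=\binom nm^{-1}\sum_K\prod_{i\in K}(1+s_i)=\prod_{l=0}^{m-1}\Big(1+\frac{\sqrt nZ_n-l}{n-l}\Big)_+\le \e^{x|Z_n|}.
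\]
As $n\to\infty$, the pair $(Z_n,Q_n)$ converges in law and with all moments to $(Z,Q)$, where $Q=\e^{xZ-x^2/2}$. In particular $v^2\to\sigma_\kappa^2=1+2\kappa x+O(\kappa^2)$. Here and below, $O(\cdot)$ may depend on $x$.

We have $\sum_K|Y_K|\le\kappa(Q_n+1)$, and the absolute values in the neighbourhood of a set $K$ sum to at most $x+\kappa(Q_n+1)$. In the neighbourhood of an integer $i$ they sum to at most $n^{-1/2}+\kappa\frac mn(2Q_n^{(i)}+1)$. Here $Q_n^{(i)}$ is the analogue of $Q_n$ for $(m-1)$-subsets of the other $n-1$ signs, and it is bounded in $L^2$. The integers $j$ thus contribute $O(n^{-1/2})$ to $\gamma$, and
\[
\limsup_{n\to\infty}\gamma\le\sigma_\kappa^{-3}\,\E\big[\kappa(Q+1)(x+\kappa(Q+1))^2\big]=2\kappa x^2+O(\kappa^2).
\]

The increasing function $y\mapsto y+\kappa(\e^{xy-x^2/2}-1)$ takes the value $x\sigma_\kappa$ at a point $y_\kappa=x-\kappa(\e^{x^2/2}-1-x^2)+O(\kappa^2)$. Therefore
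\[
\lim_{n\to\infty}\big(\Phi(x)-\P(W\le x)\big)=\Phi(x)-\Phi(y_\kappa)=\kappa\,\frac{1-(1+x^2)\e^{-x^2/2}}{\sqrt{2\pi}}+O(\kappa^2).
\]
The fraction exceeds $0.35$ for $x\ge3$. Take $\kappa$ small, then $n$ large.
\end{proof}

So no weight that is $o(x^{-2})$ can be inserted in Theorem \ref{thm:mixed}. We do not know whether $(1+|x|)^{-2}$ can.

\section{Applications}\label{sec:applications}

\subsection{Irregular dependency graphs}

By H\"older's inequality, Theorem \ref{thm:mixed} replaces the maximal degree by the quadratic mean of the degrees.

\begin{corollary}
If $\|Y_k-\E[Y_k]\|_3\le M$ for all $k$, then
\[
\dkol(W,Z)\lesssim \frac{M^3}{v^3}\sum_{j\in V}(1+\deg j)^2 .
\]
\end{corollary}

For instance, suppose that $M$ is fixed, that $v^2$ is of order $N$, and that the degrees have bounded mean square. The rate is then $N^{-1/2}$, although $D$ may be of order $\sqrt N$.

\subsection{Weighted subgraph counts}\label{sec:subgraphs}

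Fix a nonempty graph $H$ without isolated vertices, and write $v_F$ and $e_F$ for the numbers of vertices and edges of a graph $F$. Let $n\ge v_H$ and $0<p\le1/2$. Give the edges of the complete graph $K_n$ independent marks, independent of the random graph $G(n,p)$. Let $V$ be the set of copies of $H$ in $K_n$, viewed as sets of edges. For $k\in V$, let $w_k$ be any measurable function of the marks on $k$, and put
\[
Y_k=w_k\ind{k\subset G(n,p)},\qquad \Psi=\min_{F\subset H,\ e_F\ge1}n^{v_F}p^{e_F}.
\]

\begin{corollary}
If $\E[w_k]\ge1$ and $\|w_k\|_3\le M$ for all $k$, then $\dkol(W,Z)\le C_HM^3\Psi^{-1/2}$.
\end{corollary}

\begin{proof}
Joining copies that share an edge gives a dependency graph. Let $\mu=n^{v_H}p^{e_H}$. The indicators are nonnegatively correlated, so the variance of $\E[S\mid G(n,p)]$ is at least that of the unweighted count. By \cite[Lemma 3.5]{JLR} we get $v^2\ge c_H\mu^2/\Psi$.

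Next, $v|X_k|\le|w_k|\ind{k\subset G(n,p)}+Mp^{e_H}$. H\"older's inequality and the independence of the marks from the graph give $v^3\E|X_iX_jX_k|\le8M^3p^{|i\cup j\cup k|}$. Let $E$ be a set of at most $2e_H$ edges. Sorting the copies $k$ that meet $E$ according to $k\cap E$, we find $\sum_{k\cap E\ne\emptyset}p^{|k\setminus E|}\le C_H\mu/\Psi$. Summing over $k$, then $i$, then $j$, yields $v^3\gamma\le C_HM^3\mu(\mu/\Psi)^2$. Now apply Theorem \ref{thm:mixed}.
\end{proof}

For $w_k=1$ this rate is due to Privault and Serafin \cite{PS20}; see also \cite{Rol17,ER23}. Sums of i.i.d.\ edge weights with a fourth moment are treated in \cite{PS22}. For unweighted triangles and $p=n^{-1/2}$, the proof gives $\gamma=O(n^{-3/4})$, whereas $\beta(1)$ is of order $n$.

\section{Proof of the main results}\label{sec:proofs}

\subsection{Overview of the proofs}

As in \cite{JL}, we work with the Fourier transform. The method of Tikhomirov \cite{Tik80}, as used in \cite{Rol17,ER23}, writes the derivative of $\E[\e^{\ii tW}]$ as $-t\,\E[\Sigma(t)\e^{\ii tW}]$, where $\Sigma(t)$ is random and close to $1$. Replacing $\Sigma(t)$ by its mean is what costs high moments.

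We keep $\Sigma(t)$ random and solve the differential equation for each outcome, much as one uses random compensators in martingale limit theory \cite{McL74}. A cut-off, the same for all $t$, restricts us to outcomes where $|\Sigma(t)-1|\le1/2$ for $|t|$ up to order $1/\gamma$. The main error then comes from the change in the compensator and the cut-off when a neighbourhood is deleted. These changes add up to $O(\gamma)$, and the error in the Fourier transform \emph{decays} like $\gamma/|t|$.

Section \ref{sec:quadratic} provides the estimates which show that the cut-off costs $O(\gamma)$. Section \ref{sec:fourier} contains the Fourier estimate. The three theorems are proved in Sections \ref{sec:proof-mixed} to \ref{sec:proof-vector}.

\subsection{Two quadratic sums}\label{sec:quadratic}

Fix $\eps>0$. The following quantities are functions of the configuration $(X_k)_{k\in V}\in\R^V$:
\begin{gather*}
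U_j=\sum_{k\in A_j}X_k,\qquad T_j=\sum_{k\in A_j}|X_k|,\qquad J(A)=\sum_{k\in A}|X_k|T_k,\qquad I_j=J(A_j),\\
\Gamma=\sum_j|X_j|T_j^2,\qquad \Sigma=\sum_jX_jU_j,\qquad \Lambda=\sum_j|X_j|T_j\min(1,T_j/\eps).
\end{gather*}
For a function $F$ of the configuration and $A\subset V$, we write $F^A$ for its value after the coordinates in $A$ are set to zero, and $F^{[j]}=F^{A_j}$. By the definition of a dependency graph, $(X_j)_{j\in B}$ is independent of $F^A$ whenever $A\supset\bigcup_{j\in B}A_j$.

Symmetry of $\sim$ gives, for all numbers $y_k$,
\begin{equation}\label{eq:swap}
\sum_j|X_j|\sum_{k\in A_j}y_k=\sum_ky_kT_k,\qquad\text{and in particular}\qquad\sum_j|X_j|I_j=\Gamma .
\end{equation}

\begin{lemma}\label{lem:delete}
For every configuration and every $A\subset V$,
\begin{gather}
|\Sigma-\Sigma^A|\le2J(A),\qquad 0\le\Lambda-\Lambda^A\le3J(A),\label{eq:delete}\\
\sum_j|X_j|T_j\min(1,I_j)\le\min\big(1,\max_jT_j\big)\,\Gamma.\label{eq:four}
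\end{gather}
\end{lemma}

\begin{proof}
The terms $j\in A$ contribute at most $J(A)$ to either difference in \eqref{eq:delete}. For $j\notin A$, both $U_j$ and $T_j$ change by at most $\sum_{k\in A_j\cap A}|X_k|$. Multiplied by $|X_j|$, these changes sum to at most $J(A)$, by \eqref{eq:swap}. Since $t\mapsto t\min(1,t/\eps)$ is nondecreasing and $2$-Lipschitz, \eqref{eq:delete} follows.

For \eqref{eq:four}, use \eqref{eq:swap} with each of the two bounds $T_j\min(1,I_j)\le T_jI_j$ and $T_j\min(1,I_j)\le T_j\sqrt{I_j}\le(T_j^2+I_j)/2$.
\end{proof}

Let $\omega(y)=\min(|y|,|y|^2)$, which is a $2$-Lipschitz function. The argument for part (b) below is modelled on the size-bias approach to concentration \cite{GG11}.

\begin{lemma}\label{lem:weak}
Let $(X_k)_{k\in V}$ be any family in $L^3$ with the given dependency graph, not necessarily centered or normalized. Put $\gamma=\E[\Gamma]$ and $\tau=\min(1,\max_j\|T_j\|_\infty)$.
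\begin{enumerate}
\item[(a)] We have $\E\,\omega(\Sigma-\E[\Sigma])\le16\,\tau\gamma$.
\item[(b)] If $0<\theta\le1$ and $\eps\ge4\gamma/\theta$, then $\P(\Lambda>\theta)\le36\,\theta^{-2}\tau\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m_j=\E[|X_j|T_j]$ and $\rho_j=m_j/\E|X_j|$, with $0/0=0$. By Cauchy--Schwarz, $\rho_jm_j\le\E[|X_j|T_j^2]$, so $\sum_j\rho_jm_j\le\gamma$. Let $V_0=\{j:\rho_j\le1\}$. Then $\rho_j\le\tau$ on $V_0$, and $V_0=V$ if $\tau<1$. Hence $\Sigma^\circ=\Sigma^{V\setminus V_0}$ satisfies
\begin{equation}\label{eq:heavy}
\E|\Sigma-\Sigma^\circ|\le2\sum_{j\notin V_0}m_j\le2\tau\gamma .
\end{equation}
In the rest of (a), all indices range over $V_0$. The variance of $\sum_j\rho_j|X_j|$ is nonnegative, and only pairs $j\sim k$ contribute to it. Therefore
\begin{equation}\label{eq:positivity}
\sum_{j\sim k}m_jm_k\le\sum_{j\sim k}\rho_j\rho_k\E|X_jX_k|\le\tau\sum_j\rho_jm_j\le\tau\gamma .
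\end{equation}
Let $\Xi=\Sigma^\circ-\E[\Sigma^\circ]$ and $g(y)=y/\max(1,|y|)$, so that $\omega(y)=yg(y)$. By independence,
\[
\E\,\omega(\Xi)=\sum_{i\sim j}\E\Big[\big(X_iX_j-\E[X_iX_j]\big)\big(g(\Xi)-g(\Xi^{A_i\cup A_j})\big)\Big].
\]
Apply \eqref{eq:delete} to the configuration restricted to $V_0$. It bounds the absolute value of the last difference by
\[
2\min(1,J(A_i\cap V_0))+2\min(1,J(A_j\cap V_0)).
\]
Since $\E[J(A_j\cap V_0)]=\sum_{k\in A_j\cap V_0}m_k$, we deduce from \eqref{eq:four} and \eqref{eq:positivity} that
\[
\E\,\omega(\Xi)\le4\,\E\sum_j|X_j|T_j\min(1,I_j)+4\sum_{j\sim k}m_jm_k\le8\tau\gamma .
\]
Finally, \eqref{eq:heavy} gives $\E|\Sigma-\E[\Sigma]-\Xi|\le4\tau\gamma$, and $\omega$ is $2$-Lipschitz.

(b) Write $\Lambda=\sum_{i\sim j\sim k}\Lambda_{ijk}$ with $\Lambda_{ijk}=|X_iX_jX_k|/\max(\eps,T_j)$. If any one of the three indices is fixed equal to $l$, the sum of $\Lambda_{ijk}$ over the other two is at most $|X_l|T_l$.

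Let $h$ be $0$ on $[0,\theta/2]$, $1$ on $[\theta,\infty)$, and affine in between. For $A=A_i\cup A_j\cup A_k$, independence and $\Lambda^A\le\Lambda$ give
\[
\E[\Lambda_{ijk}h(\Lambda^A)]\le\eps^{-1}\E|X_iX_jX_k|\;\E[h(\Lambda)].
\]
Moreover, by \eqref{eq:delete},
\[
h(\Lambda)-h(\Lambda^A)\le\frac6\theta\big(\min(1,I_i)+\min(1,I_j)+\min(1,I_k)\big).
\]
Summing over the walks and using \eqref{eq:four}, we obtain $\E[(\Lambda-\gamma/\eps)h(\Lambda)]\le18\tau\gamma/\theta$. Since $\gamma/\eps\le\theta/4$, the left-hand side is at least $\frac\theta2\P(\Lambda>\theta)$.
\end{proof}

\subsection{Fourier transform of the sum}\label{sec:fourier}

The next proposition is used with $\lambda=0$ for Theorem \ref{thm:mixed} and with $\lambda=1$ for Theorem \ref{thm:nonuniform}. The $X_k$ are centered and in $L^2$, and $\E[\Sigma]=\E[W^2]=1$.

\begin{proposition}\label{prop:core}
There is an absolute constant $\eps_0\in(0,1]$ with the following property. Let $0<\eps\le\eps_0$ and $\lambda\in\{0,1\}$. Let $\chi:\R^V\to[0,1]$ be measurable, and suppose that every configuration with $\chi>0$ satisfies
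\begin{equation}\label{eq:good}
|\Sigma-1|+6\Lambda\le\tfrac12\qquad\text{and}\qquad\lambda\max_jT_j\le1 .
\end{equation}
Let $\eta$ be a number such that, for all $u\in[0,1]$,
\begin{equation}\label{eq:eta}
\E\big[1-\chi+\omega(\Sigma-1)+\chi\Gamma\big]+\sum_j\E\Big[|X_j|\,\e^{u\lambda W^{[j]}}\big(|\chi-\chi^{[j]}|+\chi I_j\big)\Big]\le\eta .
\end{equation}
Then for all $x\in\R$,
\[
\big|\E\big[\chi\,(\ind{W>x}-\bar\Phi(x))\big]\big|\lesssim\e^{-\lambda x}(\eps+\eta).
\]
\end{proposition}

\begin{proof}
Let $z=\lambda+\ii t$ with $|t|\le1/\eps$, so that $|z|\le2/\eps$. In the first three steps we prove
\begin{equation}\label{eq:fourier}
\big|\E[\chi\e^{zW}]-\e^{z^2/2}\E[\chi]\big|\lesssim\frac{\eta|z|}{1+|z|^2}.
\end{equation}

\emph{Step 1: the compensator.} For $u\in[0,1]$ define
\[
\Sigma_u=\sum_jX_j\int_0^{U_j}\e^{-uzs}\dd s,\qquad G_u=\chi\exp\Big(z^2\int_u^1w\,\Sigma_w\dd w\Big).
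\]
Suppose that $\chi>0$. For $|s|\le T_j$ we have $|\e^{-uzs}|\le\e$ and $|\e^{-uzs}-1|\le\e\min(2,|z|T_j)$. This gives the first inequality in
\begin{equation}\label{eq:sigma-u}
|\Sigma_u-\Sigma|\le\min(6\Lambda,\e|z|\Gamma),\qquad|\Sigma_u-1|\le\tfrac12,\qquad|\Sigma_u-\Sigma_u^{[j]}|\le2\e I_j .
\end{equation}
The second follows from \eqref{eq:good}. The third is proved like \eqref{eq:delete}, because $y\mapsto\int_0^y\e^{-uzs}\dd s$ is $\e$-Lipschitz on each interval $[-T_k,T_k]$.

It follows that $\operatorname{Re}(z^2\Sigma_w)\le2-|z|^2/2$. So the exponent in $G_u$ has real part at most $1-(1-u)|z|^2/4$. The same holds for $G_u^{[j]}$ when $\chi^{[j]}>0$. Consequently, for every configuration,
\begin{equation}\label{eq:G-delete}
|G_u-G_u^{[j]}|\lesssim\e^{-(1-u)|z|^2/4}\Big(|\chi-\chi^{[j]}|+(1-u)|z|^2\chi I_j\Big).
\end{equation}
Indeed, if $\chi$ or $\chi^{[j]}$ vanishes, the first term suffices. Otherwise we also use \eqref{eq:sigma-u} and the inequality $|\e^a-\e^b|\le|a-b|\max(|\e^a|,|\e^b|)$.

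\emph{Step 2: interpolation.} We have $W-uz\Sigma_u=\sum_jX_j\e^{-uzU_j}$ and $W-U_j=W^{[j]}$. Hence
\[
\frac{\mathrm d}{\mathrm du}\big(\e^{uzW}G_u\big)=z\sum_jX_j\,\e^{uzW^{[j]}}G_u .
\]
By \eqref{eq:good}, the variables $\e^{uzW^{[j]}}G_u$ and $\e^{uzW^{[j]}}G_u^{[j]}$ are bounded. The latter is independent of the centered variable $X_j$. Therefore
\begin{equation}\label{eq:interpolation}
\E[\chi\e^{zW}]-\E[G_0]=z\int_0^1\sum_j\E\Big[X_j\,\e^{uzW^{[j]}}\big(G_u-G_u^{[j]}\big)\Big]\dd u .
\end{equation}
By \eqref{eq:G-delete} and \eqref{eq:eta}, the modulus of the right-hand side is $\lesssim\eta|z|/(1+|z|^2)$.

\emph{Step 3: the term $G_0$.} Write $G_0=\chi\e^{z^2/2}\e^{a}$ with $a=z^2\int_0^1w(\Sigma_w-1)\dd w$, and let $a_0=z^2(\Sigma-1)/2$. When $\chi>0$ we have $|a|,|a_0|\le|z|^2/4$ and $|a-a_0|\lesssim|z|^3\Gamma$, so that
\[
|\e^a-1-a_0|\lesssim\e^{|z|^2/4}\big(|z|^3\Gamma+|z|^4\omega(\Sigma-1)\big).
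\]
Since $\E[\Sigma]=1$ and $|y|\le1+\omega(y)$,
\begin{equation}\label{eq:mean}
|\E[\chi(\Sigma-1)]|=|\E[(1-\chi)(\Sigma-1)]|\le\E[1-\chi+\omega(\Sigma-1)]\le\eta .
\end{equation}
As $|\e^{z^2/2}|\le\e^{1-|z|^2/2}$, we get $|\E[G_0]-\e^{z^2/2}\E[\chi]|\lesssim(|z|^2+|z|^4)\e^{-|z|^2/4}\eta$. This proves \eqref{eq:fourier}.

\emph{Step 4: smoothing.} We follow Esseen's argument \cite[Section XVI.3]{Feller}. Let
\[
H(y)=\e^{\lambda y}\,\E\big[\chi(\ind{W>y}-\bar\Phi(y))\big].
\]
This function is bounded and integrable; for $\lambda=1$, note that $W$ is bounded on $\{\chi>0\}$. For $z\ne0$, its Fourier transform at $t$ is $z^{-1}(\E[\chi\e^{zW}]-\e^{z^2/2}\E[\chi])$. By \eqref{eq:fourier}, this has modulus $\lesssim\eta/(1+t^2)$ for $|t|\le1/\eps$. Monotonicity of $y\mapsto\ind{W>y}$ gives, for $0\le s\le1$,
\[
H(y+s)\le\e^{\lambda s}H(y)+\e^{\lambda(y+s)}\big(\bar\Phi(y)-\bar\Phi(y+s)\big)\le H(y)+Cs(1+\|H\|_\infty).
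\]

Fix a random variable $\Theta$ whose characteristic function vanishes outside $[-1,1]$, and $R$ with $\P(|\Theta|<R)=3/4$. Put $H_\eps(y)=\E[H(y+\eps\Theta)]$. By Fourier inversion, $\|H_\eps\|_\infty\lesssim\eta$. If $2R\eps\le1$, then with $b=2CR\eps(1+\|H\|_\infty)$,
\[
H_\eps(y-R\eps)\ge\tfrac34H(y)-b-\tfrac14\|H\|_\infty,\qquad H_\eps(y+R\eps)\le\tfrac34H(y)+b+\tfrac14\|H\|_\infty .
\]
Hence $\frac12\|H\|_\infty\le\|H_\eps\|_\infty+b$. If $\eps_0$ is small enough, this implies $\|H\|_\infty\lesssim\eta+\eps$.
\end{proof}

\subsection{Proof of the mixed-moment bound}\label{sec:proof-mixed}

From now on, $\zeta$ is the function equal to $1$ on $[0,1/4]$, to $0$ on $[1/2,\infty)$, and affine in between.

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Let $\theta=1/200$ and $\eps=4\gamma/\theta$. We may assume $\eps\le\eps_0$, since $\dkol\le1$. Take $\lambda=0$ and
\[
\chi=\zeta(|\Sigma-1|+6\Lambda),
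\]
so that \eqref{eq:good} holds. If $\chi<1$, then $|\Sigma-1|>\theta$ or $\Lambda>\theta$. Lemma \ref{lem:weak} thus gives $\E[1-\chi+\omega(\Sigma-1)]\lesssim\gamma$. By \eqref{eq:delete} we have $|\chi-\chi^{[j]}|\le80I_j$. Hence, by \eqref{eq:swap}, condition \eqref{eq:eta} holds with $\eta\lesssim\gamma$. Proposition \ref{prop:core} now yields
\[
|\P(W>x)-\bar\Phi(x)|\le\big|\E[\chi(\ind{W>x}-\bar\Phi(x))]\big|+\E[1-\chi]\lesssim\gamma .\qedhere
\]
\end{proof}

\subsection{Proof of the non-uniform bound}\label{sec:proof-nonuniform}

We use the inequality $\ell(ct)\le c^3\ell(t)$ for $c\ge1$. Moreover, $\ell$ lies between the convex function $t^3/(1+t)$ and its double, so it satisfies Jensen's inequality up to a factor $2$.

The far tail is handled by an inequality of Fuk--Nagaev type. Its proof is the usual expansion of \cite{BKR89} for a smooth test function.

\begin{lemma}\label{lem:tail}
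Let $(X_k)_{k\in V}$ be any centered family in $L^2$ with the given dependency graph, and let $\sigma^2=\V[W]$ be arbitrary. Then for all $s>0$,
\[
\P(W>s)\le\P(\sigma Z>s/2)+C\beta(s).
\]
\end{lemma}

\begin{proof}
By scaling, we may take $s=1$. Fix a smooth function $h$ with $\ind{y>1}\le h(y)\le\ind{y>1/2}$. The function
\[
f(y)=-\int_0^1\E\big[h'\big(uy+\sqrt{1-u^2}\,\sigma Z\big)\big]\dd u
\]
satisfies $|f|,|f'|,|f''|\lesssim1$. By Gaussian integration by parts, $\sigma^2f'(y)-yf(y)=h(y)-\E[h(\sigma Z)]$. If $\tilde X$ is an independent copy of the family, then
\[
\E[Wf(W)]=\sum_{i\sim j}\int_0^1\E[X_iX_jf'(W-uU_j)]\dd u,\qquad\sigma^2\E[f'(W)]=\sum_{i\sim j}\E[\tilde X_i\tilde X_jf'(W)].
\]
The two sums agree once the argument of $f'$ is replaced by $W^{A_i\cup A_j}$. This replacement moves the argument by at most $T_i+T_j$. Hence
\[
|\E[h(W)]-\E[h(\sigma Z)]|\lesssim\sum_{i\sim j}\E\big[(|X_iX_j|+|\tilde X_i\tilde X_j|)\min(1,T_j)\big].
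\]
Now $q^2|X_iX_j|\min(1,T_j)\le\ell(q|X_i|)+\ell(q|X_j|)+\ell(T_j)$, and likewise with $\tilde X_i,\tilde X_j$. By Jensen's inequality, $\ell(T_j)\le\frac2q\sum_{k\in A_j}\ell(q|X_k|)$. Summing over $i\sim j$ gives the bound $C\beta(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonuniform}]
By symmetry and the continuity of $\beta(\cdot)$, it suffices to bound $|\P(W>x)-\bar\Phi(x)|$ for $x\ge0$. Write $r=1+x$ and $\beta=\beta(1)$, so that $\beta r^{-3}\le\beta(r)$.

Let $c_0>0$ be a small absolute constant. If $\beta>c_0r^{-9}$, then $\beta(r)\ge c_0r^{-12}$. The claim is then trivial for $x\le1$. For $x\ge1$ it follows from Lemma \ref{lem:tail} and $\bar\Phi(x/2)\lesssim r^{-12}$. So we assume $\beta\le c_0r^{-9}$, and we set
\[
L=\frac1{10r^3},\qquad\eta_*=\frac\beta{L^2},\qquad\theta=\frac1{200},\qquad\eps=\frac{4\beta}\theta .
\]
We choose $c_0$ so that $\eta_*\le1/40$ and $\eps\le\eps_0$.

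\emph{Step 1: truncation.} Put
\[
X_k'=X_k\ind{q|X_k|\le L},\qquad b_k=|X_k-X_k'|,\qquad\Pi=\sum_kb_k .
\]
Primes will denote quantities computed from $X'$. We have $T_j'\le L$. From \eqref{eq:gamma-q}, and from $\ell(t)\ge Lt^2\ge L^2t$ for $t>L$, we get
\begin{equation}\label{eq:trunc}
\E[\Gamma']\le\beta,\qquad q\sum_k\E[b_k^2]\le\beta/L,\qquad\E[\Pi]\le\eta_* .
\end{equation}
The configuration $X'$ is obtained by deleting the set $A^*=\{k:b_k>0\}$, and
\[
J(A^*)=\sum_kb_kT_k\le L\Pi+q\sum_kb_k^2 .
\]
Hence \eqref{eq:delete} gives $\E|\Sigma-\Sigma'|\le4\beta/L\le\eta_*$. In particular $|\E[\Sigma']-1|\le\eta_*$. Since $|\E[X_j']|\le\E[b_j]$, we also have $|\E[W']|\le\eta_*$ and $\V[W']\le\E[\Sigma']+L\eta_*\le2$.

We use the cumulant bound of \cite[Lemma 6.1 of the arXiv version]{JL}. It states that if the $X'_k$ are bounded by $a$ and have a dependency graph of maximal degree $q-1$, then the cumulant of order $p\ge3$ of their sum satisfies
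\[
|\kappa^{(p)}(W')|\le p^{p-2}(2q)^{p-1}a^{p-3}\sum_k\E|X_k'|^3 .
\]
With $a=L/q$, this gives $|\kappa^{(p)}(W')|/p!\le(2\e)^pL^{p-3}\beta$. As $2\e L\le\e/5<1$, the cumulant series converges beyond $1$, and $\E[\e^{W'}]\lesssim1$.

Let $F$ be one of the variables $|X_i'X_j'X_k'|$ or $b_k$. Deleting the neighbourhoods of the vertices involved in $F$ makes $W'$ independent of $F$ and changes $W'$ by at most $3L$. Thus $\E[F\e^{W'}]\le\e^{6L}\E[F]\,\E[\e^{W'}]$, and
\begin{equation}\label{eq:decouple}
\E\big[(\Gamma'+\Pi)(1+\e^{W'})\big]\lesssim\eta_* .
\end{equation}

\emph{Step 2: the cut-off.} Let
\[
\chi=\zeta(|\Sigma-1|+6\Lambda+\Pi).
\]
If $\chi>0$, then $T_j\le L+\Pi\le1$, so \eqref{eq:good} holds with $\lambda=1$. Consider the event
\[
\mathcal B=\{|\Sigma'-\E[\Sigma']|>\theta\}\cup\{\Lambda'>\theta\}.
\]
Lemma \ref{lem:weak}, applied to $X'$, gives $\P(\mathcal B)\lesssim L\beta$. Together with $\E|\Sigma-\Sigma'|\le\eta_*$, it also gives $\E\,\omega(\Sigma-1)\lesssim\eta_*$.

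If $\Pi\le\theta$, then all $T_k\le1$, so $J(A^*)\le\theta$. If in addition $\mathcal B$ fails, then \eqref{eq:delete} gives $|\Sigma-1|+6\Lambda+\Pi\le28\theta+\eta_*\le1/4$. Therefore
\begin{equation}\label{eq:bad}
\{\chi<1\}\subset\mathcal B\cup\{\Pi>\theta\},\qquad\E[1-\chi]\lesssim\eta_* .
\end{equation}

Next we claim that for every configuration,
\begin{equation}\label{eq:pathwise}
\chi\Gamma+\sum_j|X_j|\big(|\chi-\chi^{[j]}|+\chi I_j\big)\lesssim\Gamma'+\Pi .
\end{equation}
Let $\Pi_j=\sum_{k\in A_j}b_k=\Pi-\Pi^{[j]}$. By \eqref{eq:swap}, $\sum_j|X_j'|\Pi_j\le\Pi$.
\begin{itemize}
\item Suppose $\Pi\le1$. Then $T_j\le2$ and $T_j^2\le(T_j')^2+3\Pi_j$, whence $\Gamma\le\Gamma'+7\Pi$. Also $|\chi-\chi^{[j]}|\le80I_j+4\Pi_j$ and $\sum_j|X_j|\Pi_j\le2\Pi$. The claim follows from \eqref{eq:swap}.
\item Suppose $\Pi>1$. Then $\chi=0$, and $\chi^{[j]}>0$ forces $\Pi_j>1/2$. Hence $\sum_j|X_j|\chi^{[j]}\le\Pi+2\sum_j|X_j'|\Pi_j\le3\Pi$.
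\end{itemize}
The $j$-th term of the sum in \eqref{eq:pathwise} vanishes unless $\Pi^{[j]}\le1/2$, and in that case $W^{[j]}\le W'+1$. By \eqref{eq:decouple}, condition \eqref{eq:eta} therefore holds with $\eta\lesssim\eta_*$.

\emph{Step 3: conclusion.} Proposition \ref{prop:core} and \eqref{eq:bad} give
\[
|\P(W>x)-\bar\Phi(x)|\lesssim\big(\e^{-x}+\bar\Phi(x)\big)\eta_*+L\beta+\P(\Pi>\theta,\ W>x).
\]
Since $W\le W'+\Pi$, the last probability is at most
\[
\P\big(\Pi>\theta,\ W'>(x-1)/2\big)+\P(\Pi>r/2).
\]
The first of these two terms is $\lesssim\e^{-x/2}\E[\Pi\e^{W'}]\lesssim\e^{-x/2}\eta_*$.

For the second, note that $\E[\Pi]\le r/4$, and apply Lemma \ref{lem:tail} to the family $(b_k-\E[b_k])_k$ with $s=r/4$. Its truncated moment at this scale is $\lesssim\beta(r)$, by the properties of $\ell$ noted above. Its sum has variance $\sigma^2\le\beta/L$, by \eqref{eq:trunc}. As $\P(\sigma Z>r/8)\lesssim\sigma^4$, we obtain
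\[
\P(\Pi>r/2)\lesssim\beta^2/L^2+\beta(r).
\]
Each of $\e^{-x/2}\eta_*$, $L\beta$ and $\beta^2/L^2$ is $\lesssim\beta r^{-3}\le\beta(r)$. This proves the first bound, and \eqref{eq:nonuniform-delta} follows from $\ell(t)\le t^\delta$.
\end{proof}

\subsection{Proof for random vectors}\label{sec:proof-vector}

In this section, implicit constants depend on $d$. We define $\Sigma=\sum_jX_jU_j^\top$, so that $\E[\Sigma]=\Id$, and we use the Hilbert--Schmidt norm on matrices. The other quantities of Section \ref{sec:quadratic} are defined as before, and $\gamma=\E[\Gamma]$. Lemmas \ref{lem:delete} and \ref{lem:weak} hold with the same proofs. Indeed, $g(y)=y/\max(1,|y|)$ is $1$-Lipschitz in any Euclidean space, and $\omega(y)=\scal y{g(y)}$.

We repeat the proof of Proposition \ref{prop:core} in a stronger norm. For a function $F(t)$ on the ball $\{|t|\le1/\eps\}$ of $\R^d$, let $\|F\|$ be the infimum of the total variations of the complex measures whose Fourier transform equals $F$ on that ball. The functions of finite norm form a separable Banach algebra, so we may move the norm inside integrals and expectations. For matrix-valued functions, we add the norms of the entries. We need three facts.
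\begin{enumerate}
\item[(i)] We have $\|\e^{\ii\scal ty}\|\le1$ and $\|\e^{\ii\scal ty}-1\|\lesssim\min(1,|y|/\eps)$. For the second bound, multiply by $\varrho(\eps t)$, where $\varrho$ is a fixed Schwartz function equal to $1$ on the unit ball.
\item[(ii)] If $P$ is a monomial of degree $k\le4$ and $a>0$, then $\|P(t)\e^{-a|t|^2}\|\lesssim a^{-k/2}$, by scaling.
\item[(iii)] There is $b=b(d)>0$ such that $\|\exp(-a|t|^2/2-a\,t^\top Bt)\|\le2$ whenever $a>0$ and $B=B(t)$ is matrix-valued with $\|B\|\le b$.
\end{enumerate}
To prove (iii), expand $\exp(-a\,t^\top Bt)$ in a power series. The term of order $n\ge1$ becomes $(-a\,t^\top Bt\,\e^{-a|t|^2/(2n)})^n/n!$. By (ii), its norm is at most $(Cnb)^n/n!\le(\e Cb)^n$.

\begin{proof}[Proof of Theorem \ref{thm:vector}]
For $u\in[0,1)$ put $a=(1-u^2)/2$ and
\[
\Sigma_u=\sum_jX_jU_j^\top\int_0^1\e^{-\ii us\scal t{U_j}}\dd s,\qquad B_u=\frac1a\int_u^1w(\Sigma_w-\Id)\dd w .
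\]
By (i), $\|B_u\|\lesssim|\Sigma-\Id|+\Lambda$. Choose $\theta=\theta(d)\le1/4$ so small that $|\Sigma-\Id|+\Lambda\le4\theta$ implies $\|B_u\|\le b$ and $\|\Sigma-\Id\|\le b$. Set
\[
\eps=\frac{4\gamma}\theta,\qquad\chi=\zeta\Big(\frac{|\Sigma-\Id|+\Lambda}{8\theta}\Big),\qquad G_u=\chi\exp(-a|t|^2-a\,t^\top B_ut).
\]
As in Section \ref{sec:proof-mixed}, we have $|\chi-\chi^{[j]}|\lesssim I_j$ and $\E[1-\chi+\omega(\Sigma-\Id)]\lesssim\gamma$. The computation that gave \eqref{eq:interpolation} now gives
\begin{equation}\label{eq:interpolation-d}
\E[\chi\e^{\ii\scal tW}]-\E[G_0]=\ii\int_0^1\sum_j\E\Big[\scal t{X_j}\,\e^{\ii u\scal t{W^{[j]}}}\big(G_u-G_u^{[j]}\big)\Big]\dd u .
\end{equation}

Observe that $t^\top\Sigma_wt=\sum_k\scal t{X_k}\int_0^{\scal t{U_k}}\e^{-\ii ws}\dd s$. Deleting $A_j$ changes the $k$-th term by $\scal t{X_k}\scal t{U_k}$ if $k\in A_j$, and by $\scal t{X_k}\scal t{U_k-U_k^{[j]}}$ otherwise. In each case this is multiplied by an average of functions $\e^{\ii\scal ty}$. By \eqref{eq:swap}, it follows that
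\[
t^\top(B_u-B_u^{[j]})t=t^\top B't\qquad\text{for some $B'$ with }\|B'\|\lesssim I_j .
\]
When $\chi$ and $\chi^{[j]}$ are both positive, the segment $B(s)=sB_u+(1-s)B_u^{[j]}$ stays in the ball of radius $b$. Moreover,
\[
\e^{-a|t|^2}\big(\e^{-at^\top B_ut}-\e^{-at^\top B_u^{[j]}t}\big)=-a\,t^\top B't\;\e^{-a|t|^2/2}\int_0^1\e^{-a|t|^2/2-at^\top B(s)t}\dd s .
\]
Using (ii), (iii) and $|\chi-\chi^{[j]}|\lesssim I_j$, we obtain for every configuration
\[
\big\|\scal t{X_j}\big(G_u-G_u^{[j]}\big)\big\|\lesssim a^{-1/2}|X_j|I_j .
\]
Since $a^{-1/2}$ is integrable in $u$, the right-hand side of \eqref{eq:interpolation-d} has norm $\lesssim\gamma$.

Next, the identity $\e^{-\ii\scal ty}-1=-\ii\scal ty\int_0^1\e^{-\ii s\scal ty}\dd s$ shows that
\[
B_0=\Sigma-\Id+\sum_{l=1}^dt_lB_{(l)}\qquad\text{with }\|B_{(l)}\|\lesssim\Gamma .
\]
Interpolating between $B_0$ and $\Sigma-\Id$ as above, and then using Taylor's formula with (ii) and (iii), we find
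\[
\Big\|G_0-\chi\,\e^{-|t|^2/2}\big(1-\tfrac12t^\top(\Sigma-\Id)t\big)\Big\|\lesssim\Gamma+\omega(\Sigma-\Id).
\]
As in \eqref{eq:mean}, $|\E[\chi(\Sigma-\Id)]|\lesssim\gamma$. Removing the cut-off costs $2\E[1-\chi]$, so altogether
\[
\big\|\E[\e^{\ii\scal tW}]-\e^{-|t|^2/2}\big\|\lesssim\gamma .
\]
Fix an independent random vector $\Theta$ whose characteristic function vanishes outside the unit ball. The last estimate shows that the laws of $W+\eps\Theta$ and $Z+\eps\Theta$ are within $C_d\gamma$ in total variation.

It remains to remove $\Theta$, which is standard. Let $\nu$ be the law of $W$ minus that of $Z$, and let $\Delta=\sup_K|\nu(K)|$ over convex Borel sets. Let $K^s$ and $K^{-s}$ be the outer and inner parallel sets of $K$ at distance $s$. They are convex, and $\P(Z\in K^s\setminus K^{-s})\lesssim s$ by \cite[Corollary 3.2]{BR}. Choose $R$ with $\P(|\Theta|<R)=3/4$. For $|y|<R\eps$,
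\[
\nu(K^{R\eps}-y)\ge\nu(K)-C_d\eps,\qquad\nu(K^{-R\eps}-y)\le\nu(K)+C_d\eps .
\]
For all other $y$, the left-hand sides lie in $[-\Delta,\Delta]$. Averaging over $y=\eps\Theta$ gives $\frac34\Delta-\frac14\Delta\lesssim\gamma+\eps\lesssim\gamma$.
\end{proof}

\end{document}
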